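\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Existence of polyharmonic spheres of arbitrarily large energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $m\geq 2$ and every closed Riemannian manifold $N$ whose universal cover is not contractible, there are smooth $m$-polyharmonic maps from $\R^{2m}$ to $N$, extrinsic as well as intrinsic, with finite and arbitrarily large energy. This extends the theorem of Sacks and Uhlenbeck on harmonic two-spheres to all orders, and it gives infinitely many solutions in a setting where branched covers are not available. In the extrinsic case the solutions extend smoothly to the sphere $\Sph^{2m}$.
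\end{abstract}

\section{Introduction}
Let $N$ be a closed connected Riemannian manifold, isometrically embedded in $\R^K$. Let $m\geq 2$ be an integer, put $n=2m$, and define
\begin{align*}
\cH=\big\{u\in W^{m,2}_{loc}(\R^n,\R^K):\ u(x)\in N \text{ a.e.},\ \nabla^m u\in L^2(\R^n)\big\}.
\end{align*}
On $\cH$ we study the two scaling invariant functionals
\begin{equation}\label{funct:main}
E(u)=\left\{
\begin{aligned}
&\int_{\R^n}|\nabla^m u|^2\,dx &&\text{(extrinsic case)},\\
&\int_{\R^n}|D^{m-1}du|^2\,dx &&\text{(intrinsic case)},
\end{aligned}
\right.
\end{equation}
where $\nabla$ is the ordinary derivative and $D$ is the covariant derivative in $u^*TN$. Their critical points are the extrinsic and the intrinsic \emph{$m$-polyharmonic maps}. A non-constant smooth $m$-polyharmonic map in $\cH$ will be called an \emph{$m$-polyharmonic sphere}. These are the bubbles that form when polyharmonic maps lose compactness in the critical dimension, so one would like to know which targets carry them. Our main result is as follows.

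\begin{theorem}\label{thm:main}
Suppose that $m\geq 2$ and that the universal cover of $N$ is not contractible. Then, in both the extrinsic and the intrinsic case, for every $\Lambda_0>0$ there is an $m$-polyharmonic sphere $u:\R^{2m}\to N$ with $\Lambda_0<E(u)<\infty$.
\end{theorem}

For $m=1$, the existence of a harmonic two-sphere under the same hypothesis is the classical theorem of Sacks and Uhlenbeck \cite{SU}. Its branched covers then have large energy. For $m\geq 2$ this construction is not available, since every conformal self-map of $\Sph^{2m}$ is a M\"obius transformation. The general existence results that we know in higher order work in a fixed homotopy class; see Wang \cite{Wang} for $m=2$, and Gastel--Nerf \cite{GN} and He--Jiang--Lin \cite{HJL} for all $m$. Minimization gives a polyharmonic sphere when $\pi_{2m}(N)\neq 0$. To our knowledge, the existence of even one was open for general targets with $\pi_{2m}(N)=0$. For the first order energy $\int|\nabla u|^n$, Martino, Mazowiecka and Schikorra \cite{MMS} recently obtained one non-constant $n$-harmonic sphere by a min-max argument, when $\pi_j(N)\neq 0$ for some $j\geq n$.

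Theorem \ref{thm:main} applies to every $N$ of positive dimension with finite fundamental group. It also shows that the absence of bubbles, which is used as a hypothesis in the regularity theory of stationary biharmonic maps \cite{Scheven}, is possible only for aspherical targets. The topological assumption cannot be dropped. Indeed, if $u=e^{i\varphi}\in\cH$ is an intrinsic $m$-polyharmonic map into $\Sph^1$, then $\Delta^m\varphi=0$ and $\nabla\varphi\in L^n$, so $u$ is constant.

We do not perturb the functional. We work with maps on $\R^n=\CC^m$ that are invariant under the Hopf circle action and under a large finite subgroup of the torus $T=U(1)^m$. The use of symmetry to find solutions of large energy for a conformally invariant equation goes back to Ding \cite{Ding}, and large finite symmetry groups appear in \cite{DMPP}; both papers concern the Yamabe equation. In Ding's argument the symmetry restores compactness. In our setting it does not, because $0$ and $\infty$ are fixed points. A high min-max level might therefore be shared among many concentric bubbles of bounded energy.

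The main step is to exclude this. We show that if the energy of such a map is bounded on each dyadic annulus, then the map can be deformed into a $T$-invariant one \emph{without increasing its energy}, however large the total energy is. Hence chains of bubbles of bounded energy cannot prevent a family of maps from being deformed into the $T$-invariant maps. On the other hand, the topology of $N$ provides a family for which no such deformation exists. The argument does not prescribe the homotopy class of the solutions. It also does not cover energies defined through the tension field, for which we lack the bound of Lemma \ref{lem:coercive}.

Section \ref{sec:prelim} collects the facts about function spaces that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. We construct the family in Subsection \ref{subsec:family} and the deformation in Subsection \ref{subsec:average}, and we carry out the min-max argument in Subsection \ref{subsec:minmax}. In Section \ref{sec:infinity} we check that extrinsic polyharmonic spheres are smooth at infinity.

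\medskip
\noindent\textbf{Convention:} $E$ denotes either functional in \eqref{funct:main}, and $E(u;\Omega)$ is the same integral over $\Omega$. We fix $\sigma>0$ and $\Pi\in C_c^\infty(\R^K,\R^K)$ such that $\Pi$ is the nearest point projection onto $N$ on the $\sigma$-neighbourhood of $N$. We write $P=\Pi'$, so that $P(y)$ is the orthogonal projection onto $T_yN$ for $y\in N$. The sphere $\Sph^n$ is identified with $\R^n\cup\{\infty\}$. Constants may always depend on $m$ and $N$.

\section{Preliminaries}\label{sec:prelim}
Let $\cB$ be the Banach space of all $f\in L^\infty(\R^n,\R^K)$ with $\nabla^mf\in L^2$, with the norm $\|f\|_{\cB}=\|f\|_{L^\infty}+\|\nabla^mf\|_{L^2}$. This norm is invariant under rotations and dilations. The Gagliardo--Nirenberg inequality \cite{Nirenberg} gives
\begin{align}\label{ineq:GN}
\|\nabla^jf\|_{L^{n/j}}\leq C\|f\|_{\cB},\qquad 1\leq j\leq m.
\end{align}
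By H\"older's inequality, a product of derivatives whose orders add up to $m$ is then in $L^2$. It follows that pointwise products, and compositions with smooth maps, are smooth operations on $\cB$.

If $Y$ is a vector field along $u\in\cH$, then $D_iY=\partial_iY-\partial_i(P\circ u)Y$. We take this formula as the definition of $D$ for every $u\in\cB$. By induction,
\begin{align}\label{eqn:Rj}
D^{j-1}du=\nabla^ju+R_j(u),
\end{align}
where each component of $R_j(u)$ is a finite sum of multilinear expressions
\begin{align*}
a(u)(\partial^{\alpha_1}u,\dots,\partial^{\alpha_r}u),
\qquad r\geq 2,\quad |\alpha_i|\geq1,\quad \sum_i|\alpha_i|=j,
\end{align*}
with $a$ smooth. We can thus treat the two cases together by writing
\begin{align*}
E(u)=\int_{\R^n}|F(u)|^2dx,\qquad F(u)=\nabla^mu+R(u),
\end{align*}
with $R=0$ or $R=R_m$. The functional $E$ is smooth on $\cB$, and $E(u\circ S;\Omega)=E(u;S\Omega)$ whenever $S$ is a rotation or a dilation.

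\begin{lemma}\label{lem:coercive}
Every $u\in\cH$ satisfies $\|\nabla^mu\|_{L^2}\leq C(1+E(u))^{m/2}$.
\end{lemma}
\begin{proof}
Only the intrinsic case needs an argument. Put $Y_j=D^{j-1}du$. By \eqref{ineq:GN} and \eqref{eqn:Rj}, $Y_j\in L^{n/j}$. Kato's inequality $|\nabla|Y_j||\leq|Y_{j+1}|$ and the Sobolev inequality give
\begin{align*}
\|Y_j\|_{L^{n/j}}\leq C\|Y_{j+1}\|_{L^{n/(j+1)}},\qquad 1\leq j\leq m-1.
\end{align*}
Hence $\|Y_j\|_{L^{n/j}}\leq CE(u)^{1/2}$ for $1\le j\le m$. Now \eqref{eqn:Rj} and induction on $j$ yield $\|\nabla^ju\|_{L^{n/j}}\leq C(1+E(u))^{j/2}$.
\end{proof}

A map $u\in\cH$ is \emph{weakly $m$-polyharmonic} in an open set $U$ if
\begin{align*}
\delta E(u)\varphi:=\frac{d}{d\tau}\Big|_{\tau=0}E\big(\Pi(u+\tau\varphi)\big)
=2\int_{\R^n}\big\langle F(u),F'(u)(P(u)\varphi)\big\rangle\,dx=0
\end{align*}
for all $\varphi\in C_c^\infty(U,\R^K)$. We use the following regularity theorem.

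\begin{theorem}[Gastel--Scheven \cite{GS}]\label{thm:GS}
An extrinsic or intrinsic weakly $m$-polyharmonic map of class $W^{m,2}$ from a domain in $\R^{2m}$ to $N$ is smooth.
\end{theorem}

As in \cite[Section 3.2]{HJL}, this makes isolated points removable.

\begin{corollary}\label{coro:removable}
If $u\in\cH$ is weakly $m$-polyharmonic in $\R^n\setminus\{0\}$, then $u$ is a smooth $m$-polyharmonic map on $\R^n$.
\end{corollary}
\begin{proof}
Take $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$, and set $\chi_\varepsilon(x)=\chi(x/\varepsilon)$. Let $\varphi\in C_c^\infty(\R^n,\R^K)$. Since $\|\chi_\varepsilon\|_{\cB}$ does not depend on $\varepsilon$, the functions $F'(u)(P(u)\chi_\varepsilon\varphi)$ are bounded in $L^2$. They are supported in $B_\varepsilon$, so
\begin{align*}
|\delta E(u)\varphi|=|\delta E(u)(\chi_\varepsilon\varphi)|\leq C\|F(u)\|_{L^2(B_\varepsilon)}\to0
\quad\text{as }\varepsilon\to0.
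\end{align*}
Thus $u$ is weakly $m$-polyharmonic in $\R^n$, and Theorem \ref{thm:GS} applies.
\end{proof}

We now introduce the symmetries. The torus $T=U(1)^m$ acts on $\R^n=\CC^m$ coordinatewise, and hence on $\Sph^n$ by rotations. Set
\begin{align*}
H=\{(\lambda,\dots,\lambda):|\lambda|=1\},\qquad
\Gamma_k=H\cdot\{t\in T:\ t_1^k=\dots=t_m^k=1\}.
\end{align*}
A map $f$ is invariant under a subgroup $G\subset T$ if $f\circ t=f$ for all $t\in G$; no group acts on the target. We write
\begin{align*}
\bar f(x)=\int_Tf(tx)\,dt
\end{align*}
for the average with respect to the Haar probability measure.

An \emph{annulus} is a set $\Omega=\{r_1<|x|<r_2\}$ with $0<r_1<r_2<\infty$, and $A=\{1<|x|<2\}$. Let $W(\Omega)$ be the space of $H$-invariant functions in $W^{m,2}(\Omega)$. On it we use a weak norm and a strong norm,
\begin{align*}
[f]=\|f\|_{L^\infty(\Omega)}+\sum_{j=1}^{m-1}\|\nabla^jf\|_{L^{n/j}(\Omega)},
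\qquad
\|f\|=[f]+\|\nabla^mf\|_{L^2(\Omega)}.
\end{align*}

\begin{lemma}\label{lem:annulus}
Let $\Omega$ be an annulus.
\begin{enumerate}
\item The elements of $W(\Omega)$ are continuous on $\overline\Omega$. The norm $\|f\|$ is equivalent to the $W^{m,2}$ norm and to $\|f\|_{L^\infty}+\|\nabla^mf\|_{L^2}$. Every bounded sequence in $W(\Omega)$ has a subsequence that converges with respect to $[\,\cdot\,]$.
\item We have $[fg]\leq C[f][g]$ and $\|fg\|\leq C\big([f]\,\|g\|+\|f\|\,[g]\big)$.
\item If $\|u\|\leq\Lambda$ and $\Phi$ is smooth, then $\|\Phi\circ u\|+\|R(u)\|_{L^2}\leq C$, and
\begin{align*}
\|R'(u)\xi\|_{L^2}\leq C[\xi],\qquad \|R''(u)(\xi,\xi)\|_{L^2}\leq C[\xi]^2,
\end{align*}
with $C$ depending on $\Omega$, $\Lambda$ and $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The circle $H$ acts freely on $\overline\Omega$, with quotient $[r_1,r_2]\times\CP^{m-1}$. This is a compact manifold with boundary of dimension $n-1$. The Sobolev norms of an invariant function are equivalent to those of the induced function on the quotient. Since
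\begin{align*}
m>\frac{n-1}{2}
\qquad\text{and}\qquad
\frac jn=\frac12-\frac{m-j}{n}>\frac12-\frac{m-j}{n-1}\quad(1\leq j\leq m-1),
\end{align*}
the first assertion follows from the Rellich--Kondrachov theorem and interpolation. The other two follow from the Leibniz rule, the chain rule and H\"older's inequality. For the estimates on $R$, note that $R$ involves only derivatives of order at most $m-1$.
\end{proof}

For large $k$, the weak norm of the oscillating part of a $\Gamma_k$-invariant function is much smaller than its strong norm.

\begin{lemma}\label{lem:highfreq}
For every $\varepsilon>0$ there is $k_0$ such that, for all $k\geq k_0$ and all $\Gamma_k$-invariant $f\in W(A)$,
\begin{align*}
[f-\bar f]\leq\varepsilon\,\|\nabla^m(f-\bar f)\|_{L^2(A)}.
\end{align*}
\end{lemma}
\begin{proof}
Otherwise there are $k_i\to\infty$ and $\Gamma_{k_i}$-invariant $f_i\in W(A)$ with $\bar f_i=0$, $[f_i]=1$ and $\|\nabla^mf_i\|_{L^2}\leq1/\varepsilon$. By Lemma \ref{lem:annulus}, we may assume that $[f_i-f]\to0$ for some continuous $f$. Then $[f]=1$ and $\bar f=0$. Every $t\in T$ is a limit of elements $t^{(i)}\in\Gamma_{k_i}$, and the convergence $f_i\to f$ is uniform. Hence $f$ is $T$-invariant, so $f=\bar f=0$, a contradiction.
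\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
For a closed subgroup $G$ with $H\subset G\subset T$, let $\cB^G$ be the closed subspace of $\cB$ consisting of the $G$-invariant maps that are continuous on $\Sph^n$. Define
\begin{align*}
X^G=\{u\in\cB^G:\ u(\Sph^n)\subset N\}.
\end{align*}
The map $f\mapsto\Pi\circ f$ retracts a neighbourhood of $X^G$ in $\cB^G$ smoothly onto $X^G$. Hence $X^G$ is a closed Banach submanifold, with $T_uX^G=\{P(u)\xi:\xi\in\cB^G\}$. Note that $X^T\subset X^G$. For $u\in X^G$ we put
\begin{align*}
\|dE(u)\|&=\sup\{dE(u)\xi:\ \xi\in T_uX^G,\ \|\xi\|_{\cB}\leq1\},\\
\ell(u)&=\sup_{r>0}\|\nabla^mu\|_{L^2(rA)}.
\end{align*}
The function $\ell$ is $1$-Lipschitz. Both quantities are invariant under $T$ and under dilations.

The proof has three parts. We first find a family in $X^G$ that cannot be deformed into $X^T$. We then show that the set $\{\ell\leq\Lambda\}$ can be deformed into $X^T$ without increasing the energy, provided that $G\supset\Gamma_k$ with $k$ large. Finally we deduce that there are almost critical maps on which $\ell$ is large, and we pass to the limit.

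\subsection{An essential family of invariant maps}\label{subsec:family}

\begin{lemma}\label{lem:family}
Suppose that the universal cover of $N$ is not contractible. For every $k\geq1$ there are a closed subgroup $G$ with $\Gamma_k\subset G\subset T$, an integer $d\geq0$, and a continuous map $\gamma_0:\Sph^d\to X^G$ that is not homotopic in $X^G$ to a map into $X^T$.
\end{lemma}
\begin{proof}
Write $Y=\Sph^n/G$, with the image of $\infty$ as base point. This space is the suspension of $\Sph^{n-1}/G$. Continuous $G$-invariant maps from $\Sph^n$ to $N$ are the same as elements of $C(Y,N)$. Let $C_*(Y,N)$ be the subspace of based maps.

\medskip
\noindent\textbf{Step One}: It suffices to find $G$ and $d$ such that $\pi_d(C_*(Y,N))=[\Sigma^dY,N]_*$ is nontrivial.

Let $\gamma:\Sph^d\to C_*(Y,N)$ represent a nontrivial class, and suppose that $\gamma$ is homotopic in $C(Y,N)$ to a family of $T$-invariant maps. The quotient $\Sph^n/T$ is the suspension of a simplex, so it is contractible. Hence $\gamma$ is homotopic to a family of constant maps, given by some $\beta:\Sph^d\to N$. Evaluating this homotopy at the base point shows that $\beta$ is null-homotopic. Thus $\gamma$ is null-homotopic in $C(Y,N)$. But the evaluation fibration $C(Y,N)\to N$ has a section, so $\pi_d(C_*(Y,N))\to\pi_d(C(Y,N))$ has trivial kernel. This is a contradiction.

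Now put $\gamma_0(z)=\Pi\circ(e^{\tau\Delta}\gamma(z))$, where $e^{\tau\Delta}$ is the heat semigroup of the round $\Sph^n$ and $\tau>0$ is small. The heat semigroup commutes with $G$. A smooth function on $\Sph^n$ satisfies $|\nabla^mf(x)|=O(|x|^{-m-1})$, and the inclusion $C^\infty(\Sph^n)\subset\cB$ is continuous. So $\gamma_0$ is a continuous map into $X^G$. It is uniformly close to $\gamma$, hence homotopic to $\gamma$ in $C(Y,N)$. Since a homotopy in $X^G$ is also a homotopy in $C(Y,N)$, the map $\gamma_0$ has the required property.

\medskip
\noindent\textbf{Step Two}: The case where $\pi_j(N)\neq0$ for some $j\geq m+1$.

Let $G$ be the kernel of the character
\begin{align*}
\psi(t)=\big(t_1\cdots t_{m-1}\,t_m^{1-m}\big)^k.
\end{align*}
It contains $\Gamma_k$. The $T$-orbits in $\Sph^{n-1}$ are parametrized by the point $(|z_1|^2,\dots,|z_m|^2)$ of the standard $(m-1)$-simplex. Over an interior point, the quotient of the $T$-orbit by $G$ is a circle, with coordinate $\psi(z_1/|z_1|,\dots,z_m/|z_m|)$. Over a boundary point some $z_i$ vanishes, so the stabilizer contains the $i$-th factor of $T$. Since $m\geq2$, the character $\psi$ maps this factor onto $U(1)$, and therefore $G$ is transitive on the $T$-orbit.

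It follows that $\Sph^{n-1}/G$ is the product of the simplex with $\Sph^1$, with each circle over the boundary collapsed to a point. This is the join $\Sph^{m-2}*\Sph^1=\Sph^m$. Hence $Y$ is homeomorphic to $\Sph^{m+1}$, and we take $d=j-m-1$.

\medskip
\noindent\textbf{Step Three}: The case where $\pi_j(N)=0$ for all $j\geq m+1$.

By hypothesis there is a largest $q\geq2$ with $\pi_q(N)\neq0$. We claim that $q\geq3$. Otherwise the universal cover of $N$ is a finite-dimensional $K(\pi,2)$ with $\pi\neq0$. If $\pi\otimes\mathbb{Q}\neq0$, this space has rational homology in every even degree. If $\pi$ is a torsion group, it has a direct summand $\Z/p^r$ with $1\leq r\leq\infty$ \cite[\S27]{Fuchs}. The mod $p$ cohomology of $K(\Z/p^r,2)$, which for $r=\infty$ is that of $K(\Z,3)$, is nonzero in infinitely many degrees \cite{Cartan}. Both alternatives are impossible in finite dimension, and the claim follows.

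Take $G=\Gamma_k$. The map $z\mapsto[z_1^k:\dots:z_m^k]$ identifies $\Sph^{n-1}/G$ with $\CP^{m-1}$. For $d=q-3$ we thus have $\Sigma^dY\simeq\Sigma^{q-2}\CP^{m-1}$. This complex is obtained from $\Sph^q$ by attaching cells of dimension at least $q+2$. Since $\pi_j(N)=0$ for $j>q$, an essential map $\Sph^q\to N$ extends over it, and the extension is again essential.
\end{proof}

\subsection{Averaging does not increase the energy}\label{subsec:average}

\begin{lemma}\label{lem:average}
For every $\Lambda>0$ there is $k_0=k_0(\Lambda,m,N)$ with the following property. If $k\geq k_0$ and $\Gamma_k\subset G\subset T$, then there is a continuous map
\begin{align*}
\{u\in X^G:\ \ell(u)\leq\Lambda\}\times[0,1]\to X^G,\qquad(u,s)\mapsto u_s,
\end{align*}
such that
\begin{enumerate}
\item $u_1=u$ and $u_0\in X^T$;
\item $u_s=u$ for all $s$ if $u\in X^T$;
\item $E(u_s)\leq E(u)$ for all $s\in[0,1]$.
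\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varepsilon\in(0,1)$ be small, to be fixed in terms of $\Lambda$, and let $k_0$ be given by Lemma \ref{lem:highfreq}. In this proof $C$ may depend on $\Lambda$, but not on $\varepsilon$, $k$ or $u$.

\medskip
\noindent\textbf{Step One}: Construction of $u_s$.

Put $w=u-\bar u$. Averaging does not increase the $L^2$ norm of the $m$-th derivative on an annulus. Applying Lemma \ref{lem:highfreq} to the maps $u(r\,\cdot)$, $r>0$, we obtain $\|w\|_{L^\infty(\R^n)}\leq2\varepsilon\Lambda$. We require $2\varepsilon\Lambda<\sigma/4$, and define
\begin{align*}
v=\Pi(\bar u),\qquad h=u-v,\qquad u_s=\Pi(v+sh).
\end{align*}
Pointwise we have $|\bar u-v|\leq|w|$, and so $|h|<\sigma/2$. Hence $v\in X^T$ and $u_s\in X^G$. The map $(u,s)\mapsto u_s$ is continuous, because averaging is a bounded linear operator on $\cB^G$. Properties 1 and 2 are clear.

The construction commutes with dilations, and the annuli $2^jA$, $j\in\Z$, partition $\R^n$ up to a null set. To prove property 3, it is therefore enough to show that
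\begin{align*}
e(s)=E(u_s;A)
\end{align*}
is nondecreasing on $[0,1]$. From now on all norms are taken on $A$.

\medskip
\noindent\textbf{Step Two}: We show that $e'(0)=0$.

Let $L$ be the differential of $E(\,\cdot\,;A)$ at $v$. It is a bounded linear functional on $W(A)$, and $e'(0)=L(P(v)h)$. Both $E(\,\cdot\,;A)$ and $v$ are $T$-invariant, so $L(\xi\circ t)=L(\xi)$ for $t\in T$. Integrating over $T$ gives $L(\xi)=L(\bar\xi)$. Finally,
\begin{align*}
\overline{P(v)h}=P(v)(\bar u-v)=0,
\end{align*}
because $\bar u-\Pi(\bar u)$ is normal to $N$ at $v$.

\medskip
\noindent\textbf{Step Three}: We show that $e''\geq0$ on $[0,1]$.

Since $\ell(u)\leq\Lambda$ and $N$ is bounded, Lemma \ref{lem:annulus} gives
\begin{align*}
\|u\|+\|\bar u\|+\|v\|+\|h\|+\|u_s\|\leq C.
\end{align*}
Set $a=\|\nabla^mh\|_{L^2}$, so that $a\leq C$. From
\begin{align*}
h=\Pi(u)-\Pi(\bar u)=\Big(\int_0^1\Pi'(\bar u+\tau w)\,d\tau\Big)w
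\end{align*}
we get $[h]\leq C[w]$. Since $v$ is $T$-invariant, we also have $w=h-\bar h$, and hence $\|\nabla^mw\|_{L^2}\leq2a$. Lemma \ref{lem:highfreq} now yields
\begin{align}\label{ineq:h}
[h]\leq C\varepsilon a,\qquad\|h\|\leq Ca.
\end{align}

Denote derivatives in $s$ by dots. We have $\ddot u_s=\Pi''(v+sh)(h,h)$, so Lemma \ref{lem:annulus} and \eqref{ineq:h} give
\begin{align}\label{ineq:uddot}
\|\ddot u_s\|\leq C[h]\,\|h\|\leq C\varepsilon a^2.
\end{align}
Moreover $h=u_1-u_0=\int_0^1\dot u_\tau\,d\tau$. Using \eqref{ineq:uddot}, \eqref{ineq:h} and $a\leq C$, we deduce
\begin{align}\label{ineq:udot}
\|\dot u_s-h\|\leq C\varepsilon a,\qquad[\dot u_s]\leq C\varepsilon a.
\end{align}

Let $f(s)=F(u_s)\in L^2(A)$. Then
\begin{align*}
\dot f&=\nabla^m\dot u_s+R'(u_s)\dot u_s,\\
\ddot f&=\nabla^m\ddot u_s+R'(u_s)\ddot u_s+R''(u_s)(\dot u_s,\dot u_s).
\end{align*}
By part 3 of Lemma \ref{lem:annulus}, together with \eqref{ineq:uddot} and \eqref{ineq:udot},
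\begin{align*}
\|f\|_{L^2}\leq C,\qquad
\|\dot f-\nabla^mh\|_{L^2}\leq C\varepsilon a,\qquad
\|\ddot f\|_{L^2}\leq C\varepsilon a^2.
\end{align*}
Consequently,
\begin{align*}
\tfrac12e''(s)=\|\dot f\|_{L^2}^2+\langle f,\ddot f\rangle_{L^2}\geq(1-C\varepsilon)a^2.
\end{align*}
We fix $\varepsilon$ so small that $C\varepsilon\leq1$. Then $e$ is convex and $e'(0)=0$, so $e$ is nondecreasing.
\end{proof}

\begin{remark}
Averaging a map and projecting it back to the target is a familiar way to produce homotopies; compare Schoen and Uhlenbeck \cite{ScU}. Step One alone would show that the min-max levels of the families in Lemma \ref{lem:family} tend to infinity with $k$. That is not enough, since a level may split among many bubbles. What we need is property 3, with no error term and with $k_0$ independent of $E(u)$.
\end{remark}

\subsection{Existence of critical points}\label{subsec:minmax}
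We begin by showing that almost critical maps are compact away from the two fixed points.

\begin{lemma}\label{lem:compact}
Let $H\subset G\subset T$, and let $u_i\in X^G$ satisfy $\sup_iE(u_i)<\infty$ and $\|dE(u_i)\|\to0$. Then a subsequence converges strongly in $W^{m,2}(\Omega)$, for every annulus $\Omega$, to a smooth $G$-invariant $m$-polyharmonic map $u\in\cH$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:coercive} the sequence is bounded in $\cB$. After passing to a subsequence, it converges weakly in $W^{m,2}_{loc}(\R^n)$ to a $G$-invariant map $u\in\cH$. Fix an annulus $\Omega$ and put $h_i=u-u_i$. On $\Omega$, the norms $\|h_i\|$ are bounded and $[h_i]\to0$, by Lemma \ref{lem:annulus}. Since $\Pi(u_i+h_i)=u_i+h_i$, Taylor's formula gives
\begin{align*}
P(u_i)h_i=h_i-q_i,\qquad q_i=\int_0^1(1-s)\,\Pi''(u_i+sh_i)(h_i,h_i)\,ds,
\end{align*}
and $\|q_i\|\leq C[h_i]\,\|h_i\|\to0$.

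Let $\eta\in C_c^\infty(\Omega)$ be radial and nonnegative. The vectors $\xi_i=\eta P(u_i)h_i$ belong to $T_{u_i}X^G$ and are bounded in $\cB$, so $dE(u_i)\xi_i\to0$. Also $[\xi_i]\to0$. By Lemma \ref{lem:annulus} we have, with errors tending to zero in $L^2(\Omega)$,
\begin{align*}
F'(u_i)\xi_i=\eta\nabla^mh_i+o(1),\qquad F(u_i)=F(u)-\nabla^mh_i+o(1).
\end{align*}
Therefore
\begin{align*}
\tfrac12dE(u_i)\xi_i=\int_\Omega\eta\langle F(u),\nabla^mh_i\rangle\,dx-\int_\Omega\eta|\nabla^mh_i|^2dx+o(1).
\end{align*}
The first integral tends to zero by weak convergence, and hence so does the second. Since $\Omega$ and $\eta$ are arbitrary, $u_i\to u$ strongly in $W^{m,2}$ on every annulus.

Let $\varphi\in C_c^\infty(\R^n\setminus\{0\},\R^K)$. If $\varphi$ is $G$-invariant, the strong convergence gives
\begin{align*}
\delta E(u)\varphi=\lim_{i\to\infty}dE(u_i)(P(u_i)\varphi)=0.
\end{align*}
For general $\varphi$ we use symmetric criticality \cite{Palais2}. As $u$ is $G$-invariant, $\delta E(u)(\varphi\circ t)=\delta E(u)\varphi$ for all $t\in G$. We may thus replace $\varphi$ by its average over $G$, and again $\delta E(u)\varphi=0$. Corollary \ref{coro:removable} completes the proof.
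\end{proof}

Theorem \ref{thm:main} is contained in the following more precise statement.

\begin{theorem}\label{thm:precise}
Suppose that the universal cover of $N$ is not contractible, and let $\Lambda_0>0$. For every sufficiently large $k$ there is a $\Gamma_k$-invariant $m$-polyharmonic sphere $u$ with $E(u)>\Lambda_0$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:coercive} there is $\Lambda_1$ such that $\|\nabla^mu\|_{L^2}\leq\Lambda_1$ for all $u\in\cH$ with $E(u)\leq\Lambda_0$. Put $\Lambda=\Lambda_1+3$, and let $k\geq k_0(\Lambda,m,N)$ as in Lemma \ref{lem:average}. Take $G$ and $\gamma_0:\Sph^d\to X^G$ from Lemma \ref{lem:family}. Assume, for a contradiction, that every $G$-invariant $m$-polyharmonic sphere has energy at most $\Lambda_0$. Define
\begin{align}\label{eqn:c}
c=\inf_{\gamma}\ \sup\big\{E(\gamma(z)):\ z\in\Sph^d,\ \gamma(z)\notin X^T\big\},
\end{align}
where $\gamma$ runs over the continuous maps $\Sph^d\to X^G$ homotopic to $\gamma_0$. By Lemma \ref{lem:family}, the set in \eqref{eqn:c} is never empty. Hence $0\leq c<\infty$.

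\medskip
\noindent\textbf{Step One}: There is $\delta>0$ such that $\|dE\|>\delta$ on the closed set
\begin{align*}
\mathcal{F}=\{u\in X^G:\ E(u)\leq c+1,\ \ell(u)\geq\Lambda_1+1\}.
\end{align*}

Otherwise there are $u_i\in\mathcal{F}$ with $\|dE(u_i)\|\to0$. After composing each $u_i$ with a dilation, we have $\|\nabla^mu_i\|_{L^2(A)}\geq\Lambda_1+\frac12$. Lemma \ref{lem:compact} then gives a $G$-invariant $m$-polyharmonic sphere $u$ with $\|\nabla^mu\|_{L^2(A)}>\Lambda_1$. Its energy exceeds $\Lambda_0$, contrary to our assumption.

\medskip
\noindent\textbf{Step Two}: We construct a flow that lowers the energy on $\mathcal{F}$ and preserves $X^T$.

This is the usual pseudo-gradient construction \cite{Palais1}. Each point of $\mathcal{F}$ has a neighbourhood on which, for some fixed $\xi\in\cB^G$, the vector field $u\mapsto P(u)\xi$ has norm less than $1$ and satisfies $dE(u)(P(u)\xi)>\delta$. On $X^G\setminus\mathcal{F}$ we take the zero field. A locally Lipschitz partition of unity gives a locally Lipschitz tangent vector field $V$ on $X^G$ with
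\begin{align}\label{eqn:V}
\|V\|_{\cB}\leq1,\qquad dE(V)\geq0\ \text{ on }X^G,\qquad dE(V)\geq\delta\ \text{ on }\mathcal{F}.
\end{align}
The compact group $T$ acts continuously on $\cB^G$ by linear isometries, and it preserves $X^G$, $E$ and $\mathcal{F}$. We replace $V$ by the field
\begin{align*}
u\mapsto\int_TV(u\circ t)\circ t^{-1}\,dt.
\end{align*}
The new field is $T$-equivariant and satisfies \eqref{eqn:V}. It is still locally Lipschitz, because the orbits are compact. Since $X^G$ is complete and $V$ is bounded, the flow $\phi_\tau$ of $-V$ exists for all $\tau\geq0$. It commutes with $T$, so $\phi_\tau(X^T)\subset X^T$.

\medskip
\noindent\textbf{Step Three}: We push an almost optimal family below the level $c$.

Let $\kappa=\min\{1,\delta/2\}$. Choose $\gamma$ homotopic to $\gamma_0$ such that $E(\gamma(z))\leq c+\kappa$ whenever $\gamma(z)\notin X^T$, and put $\gamma_1=\phi_1\circ\gamma$. We claim that
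\begin{align}\label{eqn:gamma1}
\gamma_1(z)\notin X^T\ \text{ and }\ \ell(\gamma_1(z))\geq\Lambda_1+2
\quad\Longrightarrow\quad E(\gamma_1(z))\leq c-\kappa.
\end{align}
Indeed, for such $z$ we have $\gamma(z)\notin X^T$, so $E(\gamma(z))\leq c+\kappa$. Along the trajectory $\phi_\tau(\gamma(z))$, $0\leq\tau\leq1$, the energy does not increase and $\ell$ varies by at most $1$. The whole trajectory therefore lies in $\mathcal{F}$, and $E(\gamma_1(z))\leq c+\kappa-\delta\leq c-\kappa$.

Take a continuous function $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,\Lambda_1+2]$ and $\theta=1$ on $[\Lambda,\infty)$. With the notation of Lemma \ref{lem:average}, define $\Psi:X^G\to X^G$ by
\begin{align*}
\Psi(u)=
\begin{cases}
u_{\theta(\ell(u))},&\ell(u)\leq\Lambda,\\
u,&\ell(u)\geq\Lambda.
\end{cases}
\end{align*}
This map is continuous. Replacing $\theta$ by $1-\tau(1-\theta)$, $0\leq\tau\leq1$, gives a homotopy from the identity to $\Psi$. By Lemma \ref{lem:average}, the map $\Psi$ does not increase $E$, fixes $X^T$, and sends $\{\ell\leq\Lambda_1+2\}$ into $X^T$.

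Now $\gamma_2=\Psi\circ\gamma_1$ is homotopic to $\gamma_0$. If $\gamma_2(z)\notin X^T$, then $\gamma_1(z)\notin X^T$ and $\ell(\gamma_1(z))>\Lambda_1+2$. By \eqref{eqn:gamma1},
\begin{align*}
E(\gamma_2(z))\leq E(\gamma_1(z))\leq c-\kappa.
\end{align*}
This contradicts \eqref{eqn:c}. Since $G\supset\Gamma_k$, the theorem follows.
\end{proof}

\section{Extension across the point at infinity}\label{sec:infinity}
In this section $E$ is the extrinsic energy. We use its conformal invariance, in the standard way, to regard the solutions as maps on $\Sph^n$. Let
\begin{align*}
\mathcal{P}=\prod_{j=0}^{m-1}\big(-\Delta_{\Sph^n}+j(n-1-j)\big)
\end{align*}
be the conformally covariant operator of order $n$ on the round sphere \cite{GJMS}; for $m=2$ it is the Paneitz operator. Under stereographic projection, $(\mathcal{P}f)\,dv_{\Sph^n}=((-\Delta)^mf)\,dx$.

\begin{theorem}\label{thm:sphere}
Every extrinsic $m$-polyharmonic sphere extends to a smooth map $u:\Sph^{2m}\to N$ with
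\begin{align}\label{eqn:sphere}
\mathcal{P}u\perp T_uN,\qquad\int_{\Sph^{2m}}\langle u,\mathcal{P}u\rangle\,dv=E(u).
\end{align}
In particular, if the universal cover of $N$ is not contractible, then the equation $\mathcal{P}u\perp T_uN$ has infinitely many smooth solutions, no two of which differ by a conformal transformation of $\Sph^{2m}$.
\end{theorem}
\begin{proof}
Let $\iota(x)=x/|x|^2$. Since $n=2m$, Kelvin's identity reads
\begin{align}\label{eqn:Kelvin}
\Delta^m(f\circ\iota)=|x|^{-2n}(\Delta^mf)\circ\iota,
\end{align}
and $|x|^{-2n}$ is the absolute value of the Jacobian of $\iota$. Integration by parts gives $\|\nabla^m(f\circ\iota)\|_{L^2}=\|\nabla^mf\|_{L^2}$ for $f\in C_c^\infty(\R^n\setminus\{0\})$.

Let $\chi_\varepsilon$ be as in the proof of Corollary \ref{coro:removable}. The maps $f_\varepsilon=(\chi_{1/\varepsilon}-\chi_\varepsilon)u$ are bounded in $\cB$, and hence so are the maps $f_\varepsilon\circ\iota$. Letting $\varepsilon\to0$, we obtain $u\circ\iota\in\cH$. For smooth maps the Euler--Lagrange equation of $E$ is $\Delta^mu\perp T_uN$. By \eqref{eqn:Kelvin}, the map $u\circ\iota$ satisfies it on $\R^n\setminus\{0\}$. Corollary \ref{coro:removable} shows that $u\circ\iota$ is smooth at $0$, that is, $u$ is smooth on $\Sph^n$.

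The first relation in \eqref{eqn:sphere} now follows from the covariance of $\mathcal{P}$ and continuity. The second follows by integration by parts, since $|\nabla^ju(x)|=O(|x|^{-j-1})$ for $j\geq1$. Finally, the integral in \eqref{eqn:sphere} is conformally invariant, so the last assertion is a consequence of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cartan} H. Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan 7, 1954/55.

\bibitem{DMPP} M. del Pino, M. Musso, F. Pacard and A. Pistoia, \emph{Large energy entire solutions for the Yamabe equation}, J. Differential Equations 251 (2011), 2568--2597.

\bibitem{Ding} W.-Y. Ding, \emph{On a conformally invariant elliptic equation on $\R^n$}, Comm. Math. Phys. 107 (1986), 331--335.

\bibitem{Fuchs} L. Fuchs, \emph{Infinite Abelian Groups, Vol. I}, Academic Press, 1970.

\bibitem{GN} A. Gastel and A. J. Nerf, \emph{Minimizing sequences for conformally invariant integrals of higher order}, Calc. Var. Partial Differential Equations 47 (2013), 499--521.

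\bibitem{GS} A. Gastel and C. Scheven, \emph{Regularity of polyharmonic maps in the critical dimension}, Comm. Anal. Geom. 17 (2009), 185--226.

\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling, \emph{Conformally invariant powers of the Laplacian, I: Existence}, J. London Math. Soc. (2) 46 (1992), 557--565.

\bibitem{HJL} W. He, R. Jiang and L. Lin, \emph{Existence of polyharmonic maps in critical dimensions}, arXiv preprint, 2019.

\bibitem{MMS} D. Martino, K. Mazowiecka and A. Schikorra, \emph{Existence of nontrivial $n$-harmonic maps via min-max methods}, arXiv:2601.05700.

\bibitem{Nirenberg} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{Palais1} R. S. Palais, \emph{Lusternik--Schnirelman theory on Banach manifolds}, Topology 5 (1966), 115--132.

\bibitem{Palais2} R. S. Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. 69 (1979), 19--30.

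\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. (2) 113 (1981), 1--24.

\bibitem{Scheven} C. Scheven, \emph{Dimension reduction for the singular set of biharmonic maps}, Adv. Calc. Var. 1 (2008), 53--91.

\bibitem{ScU} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\bibitem{Wang} C. Y. Wang, \emph{Heat flow of biharmonic maps in dimensions four and its application}, Pure Appl. Math. Q. 3 (2007), 595--613.

\end{thebibliography}

\end{document}
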